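\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dr}{\partial}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$\ \emph{#1.}\ }

\title[Broken waveguides with small angle]{Broken waveguides with small angle:\\ a short proof of the eigenpair expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

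\begin{document}

\begin{abstract}
We consider the Dirichlet Laplacian on a V-shaped strip whose opening tends to $0$. Dauge and Raymond proved that its lowest eigenvalues have complete expansions in powers of the cube root of the angle, and that the eigenvectors have two-scale expansions. We give a short and self-contained proof of this theorem. The eigenvalues are separated by the interlacing zeros of a Bessel function and of its derivative. The same Bessel function contains the whole slow scale of the eigenvectors. What remains is a boundary layer, each term of which is given by one variational problem on a fixed strip. The coefficient of order one in the angle is shown to be negative and independent of the rank of the eigenvalue.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivations}
A strip of constant width with a corner is one of the simplest quantum waveguides that have bound states. These exist for every opening, and they multiply as the corner closes, see \cite{ABGM,DLR,NS}. The small angle regime was explored in \cite{CLMM} by matched expansions and experiments. Dauge and Raymond \cite{DR} then established expansions of the eigenpairs to all orders.

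The proof in \cite{DR}, the only proof of the complete result that we know of, treats three operators in turn: a one-dimensional Born--Oppenheimer operator, the Laplacian on a thin triangle, and the Laplacian on the guide. Each of them has its own quasimodes and its own Agmon estimates. The purpose of this paper is to reach the same conclusions directly on the guide.

\subsection{The Dirichlet Laplacian on the broken guide}
For $\theta\in(0,\frac\pi2)$, the guide of width $\pi$ and half opening $\theta$ is
\[
\Omega_\theta=\Big\{(x_1,x_2)\in\R^2:\ x_1\tan\theta<|x_2|<x_1\tan\theta+\frac{\pi}{\cos\theta}\Big\}.
\]
Let $\mu_1(\theta)\le\mu_2(\theta)\le\cdots$ be the min-max values of the positive Dirichlet Laplacian on $\Omega_\theta$. Let $\A(s)=\mathsf{Ai}(-s)$, and let $z_\A(n)$ be the $n$-th zero of $\A$. The following statement is \cite[Theorem 1.2]{DR}, with the coefficient of $\theta$ identified.

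\begin{theorem}\label{T:main}
Let $N_0\ge1$. If $\theta$ is small enough, $\mu_1(\theta),\dots,\mu_{N_0}(\theta)$ are simple eigenvalues lying below the essential spectrum. For each $n\le N_0$ there are real numbers $\gamma_{j,n}$ such that, for every $N$,
\[
\mu_n(\theta)=\sum_{j=0}^N\gamma_{j,n}\,\theta^{j/3}+\OO\big(\theta^{(N+1)/3}\big)\quad\mbox{as}\quad\theta\to0 .
\]
The first ones are
\[
\gamma_{0,n}=\frac14,\qquad\gamma_{1,n}=0,\qquad\gamma_{2,n}=2(4\pi\sqrt2)^{-2/3}z_\A(n),\qquad\gamma_{3,n}=-\frac\ell2\neq0,
\]
where $\ell>0$ is the constant of Lemma \ref{L:ell}. The associated eigenvectors have the two-scale expansions stated in Theorem \ref{T:scaled}.
\end{theorem}

\subsection{Related works and ideas of the proof}
We keep from \cite{DR} the coordinates that straighten the guide and the use of quasimodes, but we rely on none of its statements. Three changes shorten the argument.

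\step{Separation of the eigenvalues} We cut the guide along the circle centered at its tip and passing through its reentrant corner. Dirichlet--Neumann bracketing confines the eigenvalues to disjoint intervals. These intervals are too wide to give $\gamma_{2,n}$, but they tell us which eigenvalue a quasimode approximates, and nothing more is needed. This replaces the Born--Oppenheimer operator, the analysis of the triangle, the Feshbach projection and all the Agmon estimates.

\step{The slow scale} For every value of the spectral parameter, a Bessel function solves the equation exactly in the triangular end. Hence no equation has to be solved in the slow variable, and the slow profiles are Taylor coefficients.

\step{The fast scale} The boundary layer is constructed in weak form, so that no transmission conditions or Dirichlet-to-Neumann operators appear. A single use of the Lax--Milgram lemma gives the next profile, its decay, and the next coefficient of the eigenvalue.

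\smallskip
Several ingredients have earlier sources. Thin triangles are compared with sectors in \cite{Fr}, and the sector is mentioned in \cite[\S1.3]{DR} as a possible comparison domain. Neumann bracketing is applied to the broken guide, with another cut, in \cite{Pa}. Grieser and Jerison \cite{GJ} validate a formal series by domain comparison for long rectangles with a perturbed end, and $\ell$ is the analogue of their constant $a(\phi)$. Lemma \ref{L:Bessel} is a version of the classical turning point asymptotics of Bessel functions \cite{Ol}; we prove it in the form we need. Lemma \ref{L:strip} plays the role of \cite[Lemma 6.4]{DR}, and its proof uses exponential weights in the manner of Combes and Thomas \cite{CT}.

\subsection{Organization of the paper}
Section \ref{S:red} introduces the scaled guide and states the precise result. Section \ref{S:sec} deals with the sector, and Section \ref{S:strip} with the model problem on the strip. In Section \ref{S:gui} we construct the quasimodes and conclude.

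\section{Reductions}\label{S:red}

\subsection{Rescaling and straightening of the guide}
We set
\[
h=\tan\theta,\qquad\eps=h^{1/3},\qquad R=\frac1h,\qquad\nu=\frac{\pi}{2\theta},\qquad\beta=\Big(\frac2\nu\Big)^{1/3}=\Big(\frac{4\theta}{\pi}\Big)^{1/3}.
\]
Note that $\beta$ is an odd analytic function of $\eps$ near $0$, and that
\[
\lim_{\eps\to0}\frac{2\eps^2}{\beta^2}=\kappa:=\Big(\frac{\pi^2}{2}\Big)^{1/3}>\frac32 .
\]
The dilation $(x,y)=\frac{\cos\theta}{\pi}(x_1,x_2)$ maps $\Omega_\theta$ onto
\[
G=\{(x,y):\ hx<|y|<1+hx\}.
\]
The positive Dirichlet Laplacian $L$ on $G$ has the min-max values $\la_n=(\pi/\cos\theta)^2\mu_n(\theta)$. We write the spectral parameter as $k^2$, with
\begin{equation}\label{E:k}
k=k(\eps,z)=\frac1R\Big(\nu+\frac z\beta\Big)=\frac{\pi\tan\theta}{2\theta}\Big(1+\frac{\beta^2z}{2}\Big),\qquad z\in\R .
\end{equation}
This function is analytic near $\eps=0$, and $k(0,z)=\frac\pi2$.

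Let $x_+=\max(x,0)$ and $x_-=\min(x,0)$. The upper half of $G$ is straightened by
\[
t=\frac{y-hx_+}{\rho}\in(0,1),\qquad\rho=1+hx_- .
\]
A function on $G$ that is even in $y$ is identified with a function of $(x,t)$. For two such functions,
\begin{equation}\label{E:form}
\frac12\int_G\big(\nabla u\cdot\nabla\phi-k^2u\phi\big)
=a_{\eps,z}(u,\phi):=\int\big(Du\,D\phi+\rho^{-2}\dr_tu\,\dr_t\phi-k^2u\phi\big)\rho\,dx\,dt,
\end{equation}
where $D=\dr_x-h\rho^{-1}b\,\dr_t$, with $b=t$ for $x<0$ and $b=1$ for $x>0$. In the region $hx\ge-\frac34$, the $H^1$ norms in the variables $(x,y)$ and $(x,t)$ are equivalent, uniformly for small $h$.

We fix two smooth cutoff functions $\chi$ and $\eta$ such that
\[
\chi=1\mbox{ on }(-\infty,-1],\quad\chi=0\mbox{ on }[0,\infty),\quad
\eta=0\mbox{ on }(-\infty,-\tfrac12],\quad\eta=1\mbox{ on }[-\tfrac14,\infty),
\]
and we put $\eta_h(x)=\eta(hx)$. Finally, we let $c(t)=\cos\frac{\pi t}2$, $\Sigma=\R\times(0,1)$ and $\Sigma_\pm=\R_\pm\times(0,1)$.

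\subsection{Asymptotic expansions in the scaled guide}

\begin{theorem}\label{T:scaled}
Let $n\ge1$. For small $\theta$, $\la_n$ is a simple eigenvalue of $L$ below the essential spectrum, and the following holds.

{\em(i)} There are real numbers $z_0=z_\A(n)$, $z_1=-\kappa\ell$, $z_2,\dots$ such that, for every $N$,
\[
\la_n=k\Big(\eps,\sum_{j=0}^Nz_j\eps^j\Big)^2+\OO(\eps^{N+1}).
\]

{\em(ii)} There are an even normalized eigenvector $\psi_n$ associated with $\la_n$, and profiles $\Psi_j$, $\Phi_j$ independent of $\theta$, such that, for every $N$,
\[
\Big\|\psi_n-\eps^{1/2}\,\eta_h\sum_{j=0}^N\eps^j\big(\Psi_j(\eps x,t)+\Phi_j(x,t)\big)\Big\|_{H^1(G)}=\OO(\eps^{N+1}).
\]
The profile $\Psi_j(s,t)$ vanishes for $s>0$. On $\overline{\Sigma_-}$ it is $C^\infty$, and all its derivatives are $\OO(e^s)$. The profile $\Phi_j$ satisfies $e^{\alpha_j|x|}\Phi_j\in H^1(\Sigma_\pm)$ for some $\alpha_j>0$. Moreover $\Phi_0=0$, and $\Psi_0$ is a nonzero multiple of $\A(z_\A(n)+\kappa s)\,c(t)$ on $\Sigma_-$.
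\end{theorem}

\begin{remark}
The longitudinal variable of \cite{DR} is $u=\pi\sqrt2\,hx$. Thus $\eps x$ and $x$ are constant multiples of the variables $u/h^{2/3}$ and $u/h$ used there. The transverse variables $t$ and $\tau$ of that paper are our $t$, for $x<0$ and $x>0$ respectively. Up to normalization, (ii) is therefore the expansion of \cite[\S6.3.1]{DR}, with remainders measured in $H^1$.
\end{remark}

Theorem \ref{T:main} follows at once. Indeed, (i) reads
\[
\mu_n(\theta)=\Big(\frac{\sin\theta}{2\theta}\Big)^2\Big(1+\frac{\beta^2}{2}\sum_{j=0}^Nz_j\eps^j\Big)^2+\OO(\eps^{N+1}),
\]
and $\eps$, $\beta$ are analytic functions of $\theta^{1/3}$. The expansion starts with
\[
\frac14+\frac{\beta^2}4\big(z_\A(n)-\kappa\ell\eps\big)+\OO(\eps^4)
=\frac14+(2\pi)^{-2/3}z_\A(n)\,\theta^{2/3}-\frac\ell2\,\theta+\OO(\theta^{4/3}),
\]
and $(2\pi)^{-2/3}=2(4\pi\sqrt2)^{-2/3}$.

\subsection{Notation and terminology}
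Functions are real valued, except in the proof of Lemma \ref{L:Bessel}, and $\|\cdot\|$ is the $L^2$ norm. The parameter $z$ stays in a bounded set. A function depending on $\eps$ (or $\beta$) is called \emph{smooth} if, for each $m$, it is of class $C^m$ for $\eps$ (or $\beta$) small enough, $0$ included. The admissible range may shrink as $m$ grows, and bounds on derivatives are understood in the same way. This suffices for Taylor's formula at every order.

We denote by $j_{\nu,n}$ and $j'_{\nu,n}$ the $n$-th positive zeros of the Bessel function $J_\nu$ and of $J'_\nu$, and by $z'_\A(n)$ the $n$-th zero of $\A'$. The zeros of $\A$ and $\A'$ are simple and interlace \cite[Chapter 11]{Ol}:
\begin{equation}\label{E:inter}
0<z'_\A(1)<z_\A(1)<z'_\A(2)<z_\A(2)<\cdots
\end{equation}

\section{The sector}\label{S:sec}
Let $(r,\varphi)$ be the polar coordinates centered at the tip $(-R,0)$. Then
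\begin{equation}\label{E:polar}
G=\{r>0,\ |\varphi|<\theta,\ r\sin(\theta-|\varphi|)<R\sin\theta\}.
\end{equation}
In particular $G\cap\{r<R\}$ is a sector of opening $2\theta$.

\subsection{Bessel functions near the turning point}
We extend $J_\nu$ by $0$ to $\R_-$ and set
\[
B(\beta,s)=\beta^{-1}J_\nu(\nu+s/\beta),\qquad\nu=2\beta^{-3},\quad\beta>0,\quad s\in\R .
\]

\begin{lem}\label{L:Bessel}
The function $B$ extends to a smooth function of $(\beta,s)$ which is even in $\beta$ and satisfies $B(0,s)=\A(s)$. Each of its derivatives is $\OO(e^s)$, uniformly for $s\in\R$.
\end{lem}

\begin{proof}
For $\re p>0$ we have the Laplace transform \cite[\S13.2]{Wa}
\[
\int_0^\infty e^{-p\xi}J_\nu(\xi)\,d\xi=\frac{e^{-\nu\operatorname{arsinh}p}}{\sqrt{1+p^2}}.
\]
We invert it on the line $p=\beta\omega$, where $\omega=1+i\tau$. With $q=\sqrt{1+\beta^2\omega^2}$, $\re q>0$, this gives
\begin{equation}\label{E:B}
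B(\beta,s)=\frac1{2\pi}\int_\R e^{s\omega+E}\,\frac{d\tau}{q},\qquad
E=\frac{2}{\beta^3}\big(\beta\omega-\operatorname{arsinh}\beta\omega\big).
\end{equation}
The phase $E$ is the primitive, vanishing at $\omega=0$, of
\[
\dr_\omega E=\frac2{\beta^2}\Big(1-\frac1q\Big)=\frac{2\omega^2}{q(1+q)} .
\]
So the integrand is $C^\infty$ and even in $\beta\in\R$. For $\beta=0$ we have $q=1$ and $E=\omega^3/3$, and \eqref{E:B} is Airy's integral for $\A(s)$. It remains to justify differentiation under the integral sign.

The points $\pm i$ are at distance $1/|\omega|$ from the line $\R\omega$. Hence $|1+\beta^2\xi^2|\ge1/|\omega|$ for $\xi\in[0,\omega]$. Since also $|1+q|\ge1$, each derivative of the integrand in $(\beta,s)$ is bounded by $Ce^s|\omega|^M|e^E|$ for $|\beta|\le1$, where $C$ and $M$ depend only on the order of the derivative.

Now let $|\beta|\le\beta_0\le1$. We have
\[
|q|^2\le2+\beta_0^2\tau^2,\qquad2(\re q)^2=|q|^2+\re q^2\le4,\qquad\re q\,\im q=\beta^2\tau .
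\]
Therefore, for $\tau\ge0$,
\[
\frac{d}{d\tau}\re E=\frac2{\beta^2}\im\frac1q=-\frac{2\tau}{|q|^2\re q}\le-\frac{\tau}{2+\beta_0^2\tau^2}.
\]
As $\re E$ is even in $\tau$ and at most $\frac13$ at $\tau=0$, we get $|e^E|\le e^{1/3}(1+\beta_0^2\tau^2/2)^{-1/(2\beta_0^2)}$. If $\beta_0$ is small enough, this makes $|\omega|^M|e^E|$ dominated by a fixed integrable function.
\end{proof}

Bessel's equation $(\xi J_\nu')'=(\nu^2/\xi-\xi)J_\nu$ shows that $J_\nu$ and $J'_\nu$ are positive on $(0,\nu]$. Moreover $B(\beta,\cdot)\to\A$ in $C^2_\loc$, and the zeros of $\A$ and $\A'$ are simple. Hence, for fixed $n$,
\begin{equation}\label{E:zeros}
\beta(j_{\nu,n}-\nu)\to z_\A(n)\quad\mbox{and}\quad\beta(j'_{\nu,n}-\nu)\to z'_\A(n)\quad\mbox{as}\quad\theta\to0 .
\end{equation}

\subsection{Localization of the lowest eigenvalues}

\begin{prop}\label{P:brack}
For all $\theta\in(0,\frac\pi2)$ and $n\ge1$,
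\[
\min(j'_{\nu,n},2\nu)\le R\sqrt{\la_n}\le j_{\nu,n}.
\]
\end{prop}

\begin{proof}
For the upper bound, we use the Dirichlet eigenvectors $J_\nu(j_{\nu,m}r/R)\cos\nu\varphi$, $m\le n$, of the sector, extended by $0$.

For the lower bound, let $\psi\in H^1_0(G)$. In the sector we write $\psi=g(r)\cos\nu\varphi+\psi^\perp$, where $\psi^\perp(r,\cdot)$ is orthogonal to $\cos\nu\varphi$. For $r>R$ we set $\psi^\perp=\psi$. We claim that, for almost every $r$,
\[
\int r^{-2}|\dr_\varphi\psi^\perp|^2\,d\varphi\ge\Big(\frac{2\nu}R\Big)^2\int|\psi^\perp|^2\,d\varphi .
\]
For $r<R$ this holds because the second Dirichlet eigenvalue of $(-\theta,\theta)$ is $(2\nu)^2$. For $r>R$, by \eqref{E:polar}, the circle of radius $r$ meets $G$ along two arcs of length $r\arcsin(R\sin\theta/r)$. This length is at most $R\theta=\pi R/(2\nu)$ by convexity of $\arcsin$, so the claim is Poincar\'e's inequality. Thus
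\[
\|\nabla\psi\|^2\ge\theta\int_0^R\Big(|g'|^2+\frac{\nu^2}{r^2}|g|^2\Big)r\,dr+\Big(\frac{2\nu}R\Big)^2\|\psi^\perp\|^2,\qquad
\|\psi\|^2=\theta\int_0^R|g|^2r\,dr+\|\psi^\perp\|^2 .
\]
The radial form, with no condition imposed at $r=R$, has the eigenvalues $(j'_{\nu,m}/R)^2$, $m\ge1$. We require $g$ to be orthogonal to its first $n-1$ eigenvectors and apply the min-max principle.
\end{proof}

\begin{cor}\label{C:gap}
Let $n\ge1$. For small $\theta$, $\la_n$ is a simple eigenvalue of $L$ below the essential spectrum. There is $d>0$ such that, if $|z-z_\A(n)|\le d$ and $\theta$ is small, the rest of the spectrum is at distance at least $d\eps^2$ from $k(\eps,z)^2$.
\end{cor}

\begin{proof}
By Proposition \ref{P:brack} and \eqref{E:zeros}, for each $m\le n+1$,
\[
k\big(\eps,z'_\A(m)-o(1)\big)\le\sqrt{\la_m}\le k\big(\eps,z_\A(m)+o(1)\big).
\]
By \eqref{E:inter} these intervals are disjoint, so $\la_1<\dots<\la_{n+1}$. By the min-max principle, the spectrum below $\la_{n+1}$ consists of the simple eigenvalues $\la_1,\dots,\la_n$. The last assertion follows from \eqref{E:inter} and $\dr_zk=h/\beta\sim(\pi/4)^{1/3}\eps^2$.
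\end{proof}

\subsection{An exact solution in the triangular end}
For every $z$, the function
\[
w=\beta^{-1}J_\nu(kr)\cos\nu\varphi,\qquad k=k(\eps,z),
\]
is even in $y$, solves $-\Delta w=k^2w$ in the triangle $G\cap\{x<0\}$, and vanishes on its two long sides.

\begin{lem}\label{L:W}
For $x\le0$ we have $w=W(\eps,z,\eps x,t)$, where $W(\eps,z,s,t)$ is smooth, even in $\eps$, and satisfies
\[
W(0,z,s,t)=\A(z+\kappa s)\,c(t).
\]
Each derivative of $W$ is $\OO(e^s)$ for $s\le0$, $t\in[0,1]$.
\end{lem}

\begin{proof}
In the triangle, $r=R(1+hx)\sqrt{1+h^2t^2}$ and $\tan\varphi=ht$. So we can take
\[
W=B(\beta,S)\cos\Big(\frac\pi2\,\frac{\arctan\eps^3t}{\arctan\eps^3}\Big),\qquad
S=\Big(\frac2{\beta^2}+z\Big)(1+\eps^2s)\sqrt{1+\eps^6t^2}-\frac2{\beta^2}.
\]
The cosine is analytic and even in $\eps$, and equals $c(t)$ at $\eps=0$. The function $S$ is affine in $s$, with coefficients that are analytic and even in $\eps$, and $S=z+\kappa s$ at $\eps=0$. For $s\le0$ and small $\eps$, we thus have $S\le C+\frac32s$, and the derivatives of $S$ are $\OO(1+|s|)$. We conclude by Lemma \ref{L:Bessel}.
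\end{proof}

\section{Model problem on the strip}\label{S:strip}
Let $V_\loc$ be the space of functions that are $H^1$ on bounded parts of $\Sigma$ and vanish on $\{t=1\}\cup\{t=0,\,x>0\}$. Its elements with bounded support are called \emph{test functions}. They are dense in each of the spaces
\[
V_\alpha=\{v\in V_\loc:\ e^{\alpha|x|}v\in H^1(\Sigma)\},\qquad\alpha\in\R .
\]
A function is \emph{decaying} if it belongs to $V_\alpha$ for some $\alpha>0$. A linear form on test functions is \emph{decaying} if it extends to an element of the dual $(V_{-\alpha})'$ for some $\alpha>0$.

At $\eps=0$ the form \eqref{E:form} becomes $a_0(u,\phi)=\int_\Sigma(\nabla u\cdot\nabla\phi-\frac{\pi^2}4u\phi)$. For $u\in V_\loc$ we set
\[
g_u(x)=2\int_0^1u(x,t)\,c(t)\,dt\quad(x\le0),\qquad
u^\flat=\begin{cases}u-g_u\,c&\mbox{on }\Sigma_-,\\u&\mbox{on }\Sigma_+ .\end{cases}
\]
Derivatives of $u^\flat$ are taken separately on $\Sigma_-$ and $\Sigma_+$. The function $c$ is the first Neumann--Dirichlet eigenvector on $(0,1)$, with eigenvalue $\pi^2/4$. Hence, for every test function $\phi$,
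\begin{equation}\label{E:split}
a_0(u,\phi)=\int_\Sigma\Big(\nabla u^\flat\cdot\nabla\phi^\flat-\frac{\pi^2}4u^\flat\phi^\flat\Big)+\frac12\int_{-\infty}^0g_u'\,g_\phi'\,dx .
\end{equation}
We extend $a_0$ by this formula whenever the integrals converge. The next Neumann--Dirichlet eigenvalue is $9\pi^2/4$, and the first Dirichlet eigenvalue is $\pi^2$, so that
\begin{equation}\label{E:Poinc}
\|\dr_tu^\flat\|^2\ge\pi^2\|u^\flat\|^2 .
\end{equation}
The energy space is
\[
\cH=\{u\in V_\loc:\ \|u\|_\cH^2:=\|\nabla u^\flat\|^2+\|g_u'\|^2<\infty\}.
\]
The trace theorem on $\Sigma_+$ gives $|g_u(0)|\le C\|u\|_\cH$. Therefore $\cH$ is a Hilbert space, embedded in $V_{-\alpha}$ for all $\alpha>0$. By \eqref{E:Poinc}, $a_0$ is coercive on $\cH$.

\begin{lem}\label{L:strip}
Let $f$ be a decaying linear form. There exist $u\in\cH$ and $\zeta\in\R$ such that $a_0(u,\phi)=f(\phi)$ for all $\phi\in\cH$, and $u-\zeta\chi c$ is decaying.
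\end{lem}

\begin{proof}
Choose $\alpha\in(0,1]$ such that $f\in(V_{-2\alpha})'$. Let $M_{\pm\alpha}$ be the map which multiplies $u^\flat$ and $g_u'$ by $e^{\pm\alpha|x|}$ and leaves $g_u(0)$ unchanged. It preserves the traces on both sides of $x=0$, so it acts on $V_\loc$. The maps $M_\alpha$ and $M_{-\alpha}$ are inverse to each other, and $M_{-\alpha}\cH\subset\cH$. By the Cauchy--Schwarz inequality, $M_\alpha$ is continuous from $\cH$ to $V_{-2\alpha}$.

The exponentials cancel in $a_0(M_{-\alpha}U,M_\alpha U')$, which is thus a bounded bilinear form in $U,U'\in\cH$. It is coercive, since by \eqref{E:Poinc}
\[
a_0(M_{-\alpha}U,M_\alpha U)=\|\nabla U^\flat\|^2-\Big(\frac{\pi^2}4+\alpha^2\Big)\|U^\flat\|^2+\frac12\|g_U'\|^2\ge\frac12\|U\|_\cH^2 .
\]
The Lax--Milgram lemma gives $U\in\cH$ with $a_0(M_{-\alpha}U,M_\alpha U')=f(M_\alpha U')$ for all $U'\in\cH$. Taking $U'=M_{-\alpha}\phi$, we see that $u=M_{-\alpha}U$ solves the equation. The functions $u^\flat$, $\nabla u^\flat$ and $g_u'$ remain in $L^2$ after multiplication by $e^{\alpha|x|}$. Hence $g_u$ has a limit $\zeta$ at $-\infty$, with $g_u-\zeta=\OO(e^{-\alpha|x|})$, and $u-\zeta\chi c\in V_{\alpha/2}$.
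\end{proof}

\begin{lem}\label{L:ell}
Let $u_*\in\cH$ be the solution of $a_0(u_*,\phi)=\frac12g_\phi(0)$ for all $\phi\in\cH$, and let $\ell=g_{u_*}(0)$. Then $\ell>0$, and there is a decaying function $v_*$ such that
\[
a_0\big(v_*+(x-\ell)\chi c,\,\phi\big)=0\quad\mbox{for all test functions }\phi .
\]
\end{lem}

\begin{proof}
The form $\phi\mapsto g_\phi(0)$ is nonzero, so $u_*\ne0$ and $\ell=2a_0(u_*,u_*)>0$. Testing with the function equal to $(g_{u_*}-\ell)c$ on $\Sigma_-$ and to $0$ on $\Sigma_+$, we find $g'_{u_*}=0$. By Lemma \ref{L:strip}, $u_*-\ell\chi c$ is then decaying. Formula \eqref{E:split} gives $a_0(x_-c,\phi)=\frac12g_\phi(0)$ for test functions. So $v_*=x_-c-u_*-(x-\ell)\chi c$ has the required properties.
\end{proof}

\section{Eigenpair asymptotics for the waveguide}\label{S:gui}
We fix $n\ge1$ and set $z_0=z_\A(n)$. Thus $\A(z_0)=0$ and $\A'(z_0)\ne0$.

\subsection{Quasimodes}
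Given real numbers $z_j$ and decaying functions $v_j$, $j\ge1$, we define
\begin{equation}\label{E:Ans}
z^{[N]}=\sum_{j=0}^Nz_j\eps^j,\qquad v^{[N]}=\sum_{j=1}^Nv_j\eps^j,\qquad
\psi^{[N]}=\eta_h\big(\chi w+v^{[N]}\big)\in H^1_0(G),
\end{equation}
where $w$ is taken at $z=z^{[N]}$. We also write $k_N=k(\eps,z^{[N]})$.

\begin{prop}\label{P:quasi}
The $z_j$ and $v_j$ can be chosen, with $z_1=-\kappa\ell$, so that for all $N$ and all $\phi\in H^1_0(G)$,
\[
\Big|\int_G\big(\nabla\psi^{[N]}\cdot\nabla\phi-k_N^2\,\psi^{[N]}\phi\big)\Big|\le C_N\,\eps^{N+1}\|\phi\|_{H^1(G)} .
\]
\end{prop}

\begin{proof}
Only the even part of $\phi$, restricted to $hx\ge-\frac12$, contributes. After multiplication by a cutoff that vanishes for $hx\le-\frac34$, it becomes an element of $V_0$ with norm at most $C\|\phi\|_{H^1(G)}$. It is thus enough to make the form $a_{\eps,z^{[N]}}(\psi^{[N]},\cdot)$ of size $\OO(\eps^{N+1})$ in $(V_0)'$.

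\step{Contribution of the exact solution} Since $w$ solves the equation in the triangle, $a_{\eps,z}(w,\eta_h\chi\phi)=0$. Subtracting this quantity, we get for $h\le\frac14$
\[
a_{\eps,z}(\eta_h\chi w,\phi)=\int(\chi'+\eta_h')\,(w\,D\phi-\phi\,Dw)\,\rho\,dx\,dt .
\]
On the support of $\eta'_h$ we have $\eps x\le-1/(4\eps^2)$. By Lemma \ref{L:W}, the term containing $\eta_h'$ is therefore $\OO(\eps^\infty)$ in $(V_0)'$. We call $F_{\eps,z}(\phi)$ the term containing $\chi'$. It is an integral over the fixed square $K=[-1,0]\times[0,1]$, so $F_{\eps,z}$ is a smooth function of $(\eps,z)$ with values in every $(V_{-\alpha})'$.

As $W$ is even in $\eps$, we have $w=\A(z)\,c+\eps\kappa\A'(z)\,xc+\OO(\eps^2)$ in $C^1(K)$. For $p=c$ and $p=xc$, \eqref{E:split} gives $a_0(p,\chi\phi)=0$, whence $a_0(\chi p,\phi)=\int\chi'(p\,\dr_x\phi-\phi\,\dr_xp)$. It follows that
\begin{equation}\label{E:F}
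F_{\eps,z}=\A(z)\,a_0(\chi c,\cdot)+\eps\kappa\A'(z)\,a_0(x\chi c,\cdot)+\OO(\eps^2).
\end{equation}

\step{Contribution of the boundary layer} Let $v\in V_\alpha$ and $0<\alpha'<\alpha$. The coefficients of $(v,\phi)\mapsto a_{\eps,z}(\eta_hv,\phi)$ are smooth functions of $(\eps,z,\eps^3x_-,b)$, with bounded derivatives, because $\frac12\le\rho\le1$ on the support of $\eta_h$. Each derivative in $\eps$ produces at most a factor $1+|x|$, which the decay of $v$ absorbs. Hence $a_{\eps,z}(\eta_hv,\cdot)$ is a smooth function of $\eps\ge0$ and $z$ with values in $(V_{-\alpha'})'$. At $\eps=0$ it equals $a_0(v,\cdot)$, for every $z$.

\step{Induction} It remains to make the residual
\[
\cR_N(\eps)=F_{\eps,z^{[N]}}+a_{\eps,z^{[N]}}\big(\eta_hv^{[N]},\cdot\big)
\]
of size $\OO(\eps^{N+1})$. By the first two steps, $\cR_N$ is a smooth function of $\eps$ with values in $(V_{-\alpha})'$ for some $\alpha>0$ depending on $N$, and
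\begin{equation}\label{E:rec}
\cR_N-\cR_{N-1}=\eps^N\,a_0\big(v_N+z_N\A'(z_0)\,\chi c,\,\cdot\,\big)+\OO(\eps^{N+1}),\qquad N\ge1 .
\end{equation}
By \eqref{E:F}, $\cR_0=\eps\kappa\A'(z_0)\,a_0(x\chi c,\cdot)+\OO(\eps^2)$. In view of Lemma \ref{L:ell}, the choice
\[
z_1=-\kappa\ell,\qquad v_1=\kappa\A'(z_0)\,v_*
\]
gives $\cR_1=\OO(\eps^2)$.

Let now $N\ge2$ and assume that $\cR_{N-1}=\OO(\eps^N)$. By Taylor's formula, $\cR_{N-1}=\eps^Nf+\OO(\eps^{N+1})$ with a decaying form $f$. Let $(u,\zeta)$ be given by Lemma \ref{L:strip} for $-f$, and set
\[
z_N=\zeta/\A'(z_0),\qquad v_N=u-\zeta\chi c .
\]
Then \eqref{E:rec} yields $\cR_N=\OO(\eps^{N+1})$.
\end{proof}

\subsection{Proof of Theorem \ref{T:scaled}}
The first assertion of the theorem is contained in Corollary \ref{C:gap}. For (i) and (ii), we expand the quasimodes and apply the spectral theorem.

\step{Two-scale form of the quasimodes} Let $\tilde\Psi_j(s,t)$ and $w_j(x,t)$ be the coefficients of $\eps^j$ in the Taylor expansions of $W(\eps,z^{[N]},s,t)$ and $W(\eps,z^{[N]},\eps x,t)$, respectively. They do not depend on $N\ge j$. We extend them by $0$ to $\Sigma_+$, put $v_0=0$, and set
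\[
\tilde\Phi_j=v_j-(1-\chi)w_j,\qquad T_j=\eta_h\big(\tilde\Psi_j(\eps x,t)+\tilde\Phi_j(x,t)\big).
\]
By Lemma \ref{L:W}, these profiles have the regularity and decay stated in (ii), with $\tilde\Psi_0=\A(z_0+\kappa s)\,c$ and $\tilde\Phi_0=0$. Since $\tilde\Psi_j(0^-,t)=w_j(0^-,t)$, the function $T_j$ has no jump at $x=0$, and $\|T_j\|_{H^1(G)}=\OO(\eps^{-1/2})$. For $x<0$ we write $\chi w=w-(1-\chi)w$. We apply Taylor's formula to the first term at fixed $s$, and to the second, which is supported in $K$, at fixed $x$. This gives
\begin{equation}\label{E:two}
\Big\|\psi^{[N]}-\sum_{j=0}^N\eps^jT_j\Big\|_{H^1(G)}=\OO(\eps^{N+1/2}).
\end{equation}

\step{Normalization} Each quantity $\eps\langle T_i,T_j\rangle_{L^2(G)}$ has an expansion in powers of $\eps$. Indeed, the cutoff $\eta_h$ changes it by $\OO(\eps^\infty)$. The product of the slow profiles is integrated in the variable $s=\eps x$, with $\rho=1+\eps^2s$. In the other products we keep the variable $x$, expand the slow profile at $s=0$, and use the decay of the fast one. Thus
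\[
\eps\|\psi^{[N]}\|^2=\sum_{j=0}^Nm_j\eps^j+\OO(\eps^{N+1}),\qquad m_0=\int_{-\infty}^0\A(z_0+\kappa s)^2\,ds>0,
\]
where the $m_j$ do not depend on $N$. We define the final profiles by the identity of formal series
\[
\sum_j\eps^j(\Psi_j,\Phi_j)=\Big(\sum_jm_j\eps^j\Big)^{-1/2}\sum_j\eps^j(\tilde\Psi_j,\tilde\Phi_j).
\]
By \eqref{E:two}, the estimate in (ii) holds with $\psi_n$ replaced by $\hat\psi^{[N]}=\psi^{[N]}/\|\psi^{[N]}\|$.

\step{Application of the spectral theorem} Let $N\ge2$, and let $P$ be the orthogonal projection on the eigenspace of $\la_n$. Proposition \ref{P:quasi} implies that
\[
\big\|(L+1)^{-1/2}(L-k_N^2)\,\hat\psi^{[N]}\big\|\le C\eps^{N+1}.
\]
Since $z^{[N]}\to z_\A(n)$, Corollary \ref{C:gap} gives $|\la-k_N^2|\ge d'\eps^2(1+\la)$, with $d'>0$, at every point $\la\ne\la_n$ of the spectrum. Therefore
\[
|\la_n-k_N^2|\,\|P\hat\psi^{[N]}\|+\eps^2\|(1-P)\hat\psi^{[N]}\|_{H^1(G)}\le C\eps^{N+1}.
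\]
In particular $\|P\hat\psi^{[N]}\|\to1$, and (i) follows; the cases $N<2$ are obtained by truncation.

Let $\psi_n=P\hat\psi^{[2]}/\|P\hat\psi^{[2]}\|$. This eigenvector is even, because $P$ commutes with the symmetry $y\mapsto-y$. As $\|\hat\psi^{[N]}-\hat\psi^{[2]}\|\to0$, we also have $\psi_n=P\hat\psi^{[N]}/\|P\hat\psi^{[N]}\|$ for small $\eps$. Hence
\[
\|\psi_n-\hat\psi^{[N]}\|_{H^1(G)}=\OO(\eps^{N-1}).
\]
We use this estimate with $N+2$ in place of $N$. The last two terms of the expansion of $\hat\psi^{[N+2]}$ are $\OO(\eps^{N+1})$ in $H^1(G)$, and dropping them gives (ii). \qed

\end{document}
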